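\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\renewcommand{\qedsymbol}{$\Diamond$}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\BG}{\mathcal{B}\Gamma}
\newcommand{\CL}{\mathcal{C\!L}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Type $DA$ structures in Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Roberts recovers the Khovanov complex of a link cut along one line by pairing a type $A$ structure with a type $D$ structure. We extend this to diagrams cut along any number of disjoint circles. To a tangle in a disc with holes we assign a type $DA$ structure over Roberts' algebras, with integer coefficients. Its homotopy type is a tangle invariant, and gluing tangles corresponds to the box tensor product. This categorifies Roberts' planar algebra. We also glue a tangle to itself. We compute the resulting Hochschild homology over $\Z$, and show that over $\Q$ it is a sum of the highest weight spaces of annular Khovanov homology, with explicit positive multiplicities. The invariance and gluing theorems hold as well for odd Khovanov homology and for virtual links. An appendix treats the signs in those two cases.
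\end{abstract}
\maketitle

\section{Introduction}

\noindent In \cite{typeD} and \cite{typeA}, L. Roberts assigns a differential bigraded algebra $\BG_n$ to $2n$ points on a line, a type $A$ structure to an inside tangle (one on the left of the line), and a type $D$ structure to an outside tangle. The main results of \cite{typeA} are that the type $A$ structure is a tangle invariant up to homotopy, and that its box tensor product with the type $D$ structure is the Khovanov complex of the glued link. Only one cut is allowed. The introduction to \cite{typeA} anticipates type $DA$ bimodules, at least modulo $2$, and a description of their Hochschild homology. It sets the odd theory aside. This paper takes up all three matters.

Consider an oriented tangle diagram $T$ in a disc with $m\geq 0$ holes. We call the holes {\em inputs} and the outer boundary the {\em output}. Suppose $T$ has $2n_i$ endpoints on the $i^{th}$ input and $2n_0$ on the output. Write $T'\circ_i T''$ for the result of gluing $T''$ into the $i^{th}$ input of $T'$.

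\begin{thm}\label{thm:main}
Each such $T$ determines a type $DA$ structure $X(T)$ over $\Z$, of type $D$ over $\BG_{n_1}\otimes\cdots\otimes\BG_{n_m}$ and of type $A$ over $\BG_{n_0}$, with the following properties.
\begin{enumerate}
\item $X(T'\circ_i T'')$ is isomorphic to $X(T'')\boxtimes_i X(T')$.
\item The bigraded homotopy type of $X(T)$ is invariant under Reidemeister moves.
\item The radial tangle in an annulus gives the identity bimodule, and a link diagram gives its Khovanov complex.
\item Inside and outside tangles give Roberts' type $A$ and type $D$ structures. The graded Euler characteristic of $X(T)$ is the map $Z_T$ in the planar algebra of \cite{planar}.
\end{enumerate}
\end{thm}

\noindent The theorems of \cite{typeA} are the case of a single cut. Our proof uses only a few properties of the Khovanov maps, so it applies more widely.

\begin{thm}\label{thm:other}
Parts (1)--(3) of Theorem \ref{thm:main} also hold, over $\Z$, for the odd Khovanov complex \cite{ORS} and checkerboard colored tangles, and for Manturov's complex \cite{Mant} and virtual tangles. In each case $\BG_n$ is replaced by an associative differential algebra which is finitely generated as an abelian group.
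\end{thm}

\noindent In the virtual theory the pieces need not be planar. A diagram on any oriented surface can be divided into arbitrary subsurfaces, each of which has a type $A$ structure. Manturov's complex is the box product of these with $X(P)$, where the crossingless tangle $P$ records how the endpoints are joined.

The remaining way to glue is to join an input to the output. Algebraically this is Hochschild homology, \cite{LOT}. Let $T$ be a tangle in a rectangle with $2n$ endpoints at each end, regarded as a tangle with one input. As recalled in section \ref{sec:self}, its annular closure gives a complex $[\widehat T]$ over the Temperley--Lieb category with loop value $2$. Applying the tensor representation of that category gives annular Khovanov homology, $\mathrm{AKh}(\widehat T)$, which carries an action of $\mathfrak{sl}_2$, \cite{APS,GLW}. Roberts' maps at $q^{1/2}=1$ form another representation $Z$. Its rank $c_k$ on $2k$ points is the number of decorated cleaved links: $1,2,12,104,\ldots$.

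\begin{thm}\label{thm:self}
There is a bigraded isomorphism $HH(X(T))\cong H(Z[\widehat T])$ over $\Z$. Moreover,
$$
HH(X(T))\otimes\Q\;\cong\;\bigoplus_{j=0}^{n}\Hom_{\mathfrak{sl}_2}\big(V_{2j},\mathrm{AKh}(\widehat T;\Q)\big)^{\oplus\lambda_j},
$$
where $V_{2j}$ is irreducible of highest weight $2j$, and
$$
\lambda_j=\sum_{k=0}^{j}(-1)^{j-k}\binom{j+k}{2k}c_k .
$$
These multiplicities begin $1,1,7,55$ and are all positive.
\end{thm}

\noindent{\bf Example:} $\BG_1$ is the path algebra of two edges $l,r$ from a vertex $+$ to a vertex $-$. Let $P$ be the crossingless tangle with two inputs which joins two $2$-ended tangles in series. Then $X(P)$ has two generators $x_\pm$, no differential, and
$$
x_+\cdot r=(r\otimes r)\otimes x_-,\qquad x_+\cdot l=(l\otimes r+r\otimes l)\otimes x_- .
$$
In \cite{typeA} the structures of two knots give the homology of their connect sum. This formula gives the type $A$ structure of the sum, so it can be iterated.

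\medskip
Gluing along many circles is known for other versions of Khovanov homology. Bar-Natan's complexes form a planar algebra \cite{Bar1}, and Lawson, Lipshitz, and Sarkar \cite{LLS} construct multimodules over Khovanov's arc algebras \cite{Khta}. The cleaved link algebras differ in having quivers without oriented cycles. Self-gluing is therefore finitely generated, whereas over the arc algebras it generally has infinite rank \cite{Roz}. Theorem \ref{thm:self} is an analog of the theorem of Beliakova, Putyra, and Wehrli \cite{BPW} for the Chen--Khovanov algebras, and we use their method of traces.

The work closest to ours is that of Manion \cite{Mani}, who rebuilt Roberts' two structures from the arc algebra. The idea of reading the generators of $\BG_n$ as matrix entries is his, and our short complexes are a version of his condition $C_{module}$. The generators and gradings of $X(T)$ come from the multiply cleaved links of \cite{planar}. Du \cite{Du} uses a cleaved link algebra for links in connected sums. Odd tangle theories of other kinds appear in \cite{Put,NP,SV}, and Spyropoulos \cite{Spy} glues along several circles over the non-associative odd arc algebra. Tubbenhauer \cite{Tub} treats virtual tangles using cobordisms.

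\medskip
\noindent{\em Sign convention:} Every group has a parity $|\cdot|\in\Z/2\Z$ as well as a bigrading, and signs follow the Koszul rule for the parity. Maps act on the right, so that $(x\otimes y)(f\otimes g)=(-1)^{|y||f|}xf\otimes yg$. In the even theory the parity is the homological grading up to a shift, and these are the signs of \cite{typeA}. Equivalences preserve the bigrading, but may shift the parity overall.

\medskip
\noindent{\bf Note:} We do not treat the Lee and Bar-Natan deformations, or tangles with several outputs. Theorem \ref{thm:self} concerns the even theory only.

\section{Tangles and Resolutions}

\noindent We develop the {\em even}, {\em odd}, and {\em virtual} theories together. In the first two, a {\em cut} is a circle in $S^2$ with $2n$ marked points, whose two complementary discs are labeled {\em left} and {\em right}. A tangle lies on the left of its output cut $B_0$, and on the right of its input cuts $B_1,\ldots,B_m$. In the odd theory all diagrams and cuts are checkerboard colored, and gluing respects the colors. In the virtual theory a cut is just a set of $2n$ points, and a tangle consists of crossings joined by abstract arcs, with its endpoints divided among $B_0,\ldots,B_m$.

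A diagram is {\em flat} if it has no crossings. A {\em matching} is a flat tangle without circles filling one side of a cut. Erasing the circles from a flat tangle $t$ which fills one side leaves a matching $\bar t$.

A {\em move} on a flat diagram is either a dot at a point, or surgery along a band with oriented core. Its {\em weight} $w$ is $2$ for a dot and $1$ for a surgery. After surgery on $\gamma$, the co-core is denoted $\gamma^\dagger$. For each matching we fix its {\em basic moves}: a dot on each arc, and one band, called a {\em bridge}, for each way of reconnecting two distinct arcs by a surgery.

A {\em decoration} labels each circle with $+$ or $-$. Let $\iota$ be the number of $+$ labels minus the number of $-$ labels.

\begin{prop}\label{prop:F}
Each theory assigns a free abelian group $F(L)$ with a parity to each closed flat diagram $L$, and a homogeneous map $F(\mu)$ to each move, so that the following hold.
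\begin{enumerate}
\item[(F1)] The decorations of $L$ index a homogeneous basis of $F(L)$, defined up to signs. The entries of $F(\mu)$ are $\pm1$ for the following changes, in which all other circles keep their labels, and are zero otherwise:
\begin{align*}
\text{dot: }&\ +\to-;\\
\text{merge: }&\ ++\to+,\quad +-\to-,\quad -+\to-;\\
\text{split: }&\ +\to+-,\quad +\to-+,\quad -\to--.
\end{align*}
\item[(F2)] The parity of $F(\mu)$ depends only on a neighborhood of $\mu$, and the maps of disjoint moves commute up to the Koszul sign.
\item[(F3)] For a flat tangle $t$ filling either side of a cut, there is a group $V(t)$ with basis the decorations of its circles. For each flat $s$ filling the other side there is an isomorphism
$$F(t\cup s)\cong V(t)\otimes F(\bar t\cup s)$$
which respects decorations. It takes a move $\nu$ in $s$ to $1\otimes F(\nu)$. It takes a move in $t$ to $f_0\otimes1+\sum_\mu f_\mu\otimes F(\mu)$, where $\mu$ runs over the basic moves of $\bar t$ and the $f$'s do not depend on $s$. If $p$ is a flat tangle between this cut and a larger one, then applying these isomorphisms in one stage or in two differs by an isomorphism $V(t\cup p)\cong V(t)\otimes V(\bar t\cup p)$ which does not depend on the rest of the diagram.
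\end{enumerate}
\end{prop}

\noindent In the even theory $F(L)$ is a tensor product of copies of $\Z[x]/(x^2)$, one per circle, with $+=1$ and $-=x$. All elements and maps are even, and all non-zero entries are $1$. Property (F3) is then Bar-Natan's delooping \cite{Bar2}. The other two theories are treated in the appendix. We use $\iota$ as the quantum grading on $F(L)$. A move lowers it by its weight.

Let $D$ be a link diagram with ordered crossings, and let $\gamma_c$ be the band which changes the $0$-resolution at $c$ to the $1$-resolution. Take variables $\xi_c$ of bidegree $(1,1)$ and parity $1+|F(\gamma_c)|$, which have square zero and commute up to the Koszul sign. For a resolution $\rho$ put $\xi^\rho=\prod\xi_c^{\rho(c)}$. Then
\begin{equation}\label{eq:cube}
C(D)=\bigoplus_\rho \xi^\rho\otimes F(D_\rho),\qquad d=\sum_c \xi_c\otimes F(\gamma_c),
\end{equation}
shifted in bigrading by $(-n_-,n_+-2n_-)$, is the complex of \cite{Khov}, \cite{ORS}, or \cite{Mant}, respectively. Those papers prove that its homology is a link invariant.

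\section{The algebras from cleaved links}

\noindent Let $\CL_n$ be the set of {\em decorated cleaved links} $h=(a,b,\sigma)$, where $a$ is a left matching, $b$ is a right matching, and $\sigma$ decorates $a\cup b$. Fix the sign of each basis vector $h\in F(a\cup b)$, and let $\langle h\mu,k\rangle$ be the coefficient of $k$ in $hF(\mu)$.

The quiver $\Gamma_n$ has vertex set $\CL_n$. It has a {\em left edge} $l_{hk}$ if $\langle h\mu,k\rangle\neq0$ for some basic move $\mu$ of $a$, and a {\em right edge} $r_{hk}$ if this holds for some basic move of $b$. Put $w=\iota(h)-\iota(k)$. Edges with $w=1$ are {\em bridge edges}, and those with $w=2$ are {\em decoration edges}. The edge $r_{hk}$ is even, of bidegree $(0,-w/2)$. The edge $l_{hk}$ has parity $1+|h|+|k|$ and bidegree $(1,w/2)$.

As edges lower $\iota$, the path algebra $Q_n$ has finite rank. Define a derivation of $Q_n$ by $d(r_{hk})=0$ and
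\begin{equation}\label{eq:dl}
d(l_{hk})=\sum_{j}(-1)^{|l_{hk}|+(|h|+|j|)|l_{jk}|}\;l_{hj}\,l_{jk}.
\end{equation}
The sum is empty for a bridge edge, and involves only bridge edges otherwise. Hence $d^2=0$. In the even theory these are Roberts' quiver and differential. We will read the relations from a class of modules.

\begin{defn}
A {\em short complex} $Y$ consists of a finitely generated free bigraded group $Y_a$ for each left matching $a$, maps $d_0:Y_a\to Y_a$ of bidegree $(1,0)$, and a map $d_\mu:Y_a\to Y_{a'}$ of bidegree $(1,w(\mu))$ for each basic move $\mu:a\to a'$. We require that
$$
D=d_0\otimes1+\sum_\mu d_\mu\otimes F(\mu)
$$
be odd and have square zero on $\bigoplus_aY_a\otimes F(a\cup b)$, for every right matching $b$. A {\em map} of short complexes is a family of maps $Y_a\to Y'_a$ commuting with $d_0$ and all $d_\mu$.
\end{defn}

\noindent By (F3), $D^2=0$ still holds if $b$ is replaced by any flat tangle.

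Let $M(Y)$ have one summand for each $h=(a,b,\sigma)$, equal to $Y_a$ with its quantum grading raised by $\iota(h)/2$. Give it the differential $d_0$. Let $r_{hk}$ act from the $h$ summand to the $k$ summand by the identity of $Y_a$, and let $l_{hk}$ act by $\sum_\mu\langle h\mu,k\rangle d_\mu$. In terms of matrix units $E_{hk}$,
\begin{equation}\label{eq:entries}
D=\sum_h d_0\otimes E_{hh}+\sum_{h\neq k} l_{hk}\otimes E_{hk}.
\end{equation}
The $(h,h)$ entry of $D^2=0$ says that $d_0^2=0$. The $(h,k)$ entry says that $l_{hk}d_0-(-1)^{|l_{hk}|}d_0l_{hk}$ is the action of \eqref{eq:dl}. So $M(Y)$ is a differential right $Q_n$-module.

\begin{defn}
Let $Q_n^{\leq p}$ be the span of the paths of length at most $p$, and let $J_n\subset Q_n^{\leq2}$ consist of the elements which act as zero on every $M(Y)$. The algebra $\A_n$ is the quotient of $Q_n$ by the ideal generated by $J_n$ and $d(J_n)$.
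\end{defn}

\noindent Each $M(Y)$ is a differential $\A_n$-module, and $\A_0=\Z$. We work over $\A_n$ until section \ref{sec:lift}, where we pass to $\BG_n$. For a list $\Y=(Y_1,\ldots,Y_m)$, put $M(\Y)=M(Y_1)\otimes\cdots\otimes M(Y_m)$.

\begin{lemma}\label{lem:test}
Suppose $z\in\bigotimes_iQ_{n_i}^{\leq2}$ acts as zero on every $M(\Y)$. Then $z$ vanishes in $\bigotimes_i\A_{n_i}$. If moreover $z\in\bigotimes_iQ_{n_i}^{\leq1}$, then $z=0$.
\end{lemma}

\begin{proof}
Since $Q_n$ has finite rank, finitely many short complexes suffice to define $J_n$. If $Y$ is their direct sum, then $Q_n^{\leq2}/J_n$ embeds in $\mathrm{End}_\Z M(Y)$. A tensor product of injections between free abelian groups is injective. Hence $z$ vanishes in $\bigotimes_i(Q_{n_i}^{\leq2}/J_{n_i})$, which gives the first claim.

For the second we need $J_n\cap Q_n^{\leq1}=0$. Any two distinct paths of length at most one differ in their endpoints or bidegree. Each acts non-trivially on some short complex with one generator, or with two generators joined by a basic move.
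\end{proof}

\section{The type $DA$ structure for a tangle with inputs}

\noindent Put $\B=\A_{n_1}\otimes\cdots\otimes\A_{n_m}$, and let $\I$ denote the subalgebra of idempotents in whichever algebra is at hand. The type $DA$ structures we construct will be strict. Such a structure is a free abelian group $X$, with a finite basis labeled by idempotents of $\B$ and $\A_{n_0}$, together with a differential $(\B,\A_{n_0})$-bimodule structure on $\B\otimes_\I X$ extending the evident actions. The product $\boxtimes_i$ is the tensor product of bimodules over $\A_{n_i}$. Morphisms and homotopies may have higher terms, as in \cite{LOT}.

\subsection{States and steps}

A {\em state} $x$ of $T$ consists of a resolution $\rho$, left matchings $\mathbf a=(a_1,\ldots,a_m)$ filling the inputs, a right matching $b$ filling the output, and a decoration of the closed diagram $T_\rho(\mathbf a)\cup b$. Erasing the circles which miss $B_i$ gives $\partial_ix\in\CL_{n_i}$. Let $X(T)$ be free on the states, where $x$ has idempotents $\partial_ix$ and bidegree
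\begin{equation}\label{eq:grading}
\Big(|\rho|-n_-,\ \ |\rho|+n_+-2n_-+\iota(x)-\tfrac12\sum_{i=0}^m\iota(\partial_ix)\Big).
\end{equation}
Here $|\rho|$ is the number of $1$-resolutions.

A {\em step} $s:x\to y$ is a pair of states together with a {\em location}, which is a crossing or one of the $m+1$ filling matchings. We require that $y$ occur in the image of $x$ under the surgery at that crossing, or under some basic move of that matching.

If $\partial_ix=\partial_iy$, let $\partial_is$ be the corresponding idempotent. Otherwise, by (F3), there is an edge from $\partial_ix$ to $\partial_iy$ belonging to the side of $B_i$ on which $s$ is located, and we let $\partial_is$ be that edge. Put $\omega(s)=\partial_1s\otimes\cdots\otimes\partial_ms$. The differential, and the action of an edge $e$ of $\Gamma_{n_0}$, will be
\begin{equation}\label{eq:DA}
x\,d=\sum_{\substack{s:x\to y\\ \partial_0x=\partial_0y}}\epsilon(s)\,\omega(s)\otimes y,
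\qquad
x\cdot e=\sum_{\substack{s:x\to y\\ \partial_0s=e}}\epsilon(s)\,\omega(s)\otimes y,
\end{equation}
for signs $\epsilon(s)$ which we now determine.

\subsection{Inserting short complexes}

Place a short complex $Y_i$ in each input, and write $Y_{\mathbf a}=\bigotimes_i(Y_i)_{a_i}$. For each $b$ consider
\begin{equation}\label{eq:closed}
\bigoplus_{\mathbf a,\rho}Y_{\mathbf a}\otimes\xi^\rho\otimes F(T_\rho(\mathbf a)\cup b),\qquad D=\sum_{i=1}^mD_i+\sum_c\xi_c\otimes F(\gamma_c),
\end{equation}
shifted as in \eqref{eq:cube}, where $D_i$ is the operator of $Y_i$. The summands of $D$ are odd and have square zero. By (F2) they anticommute, so $D^2=0$. Applying (F3) at the output shows that $D$ is the operator of a short complex $T(\Y)$, where
$$
T(\Y)_a=\bigoplus_{\overline{T_\rho(\mathbf a)}=a}Y_{\mathbf a}\otimes\xi^\rho\otimes V(T_\rho(\mathbf a)).
$$
Fix the signs of the basis vectors in each $\xi^\rho\otimes V(T_\rho(\mathbf a))$. A state then has the form $x=v_x\otimes\partial_0x$ for one of these vectors $v_x$. We give the generator $x$ of $X(T)$ the parity of $v_x$. By \eqref{eq:grading} we have an equality of bigraded groups
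\begin{equation}\label{eq:rep}
M(T(\Y))=\bigoplus_xY_{\mathbf a}\otimes v_x=M(\Y)\otimes_\I X(T).
\end{equation}

\begin{prop}\label{prop:rep}
There are signs $\epsilon(s)$, independent of $\Y$, for which \eqref{eq:DA} induces the differential and the action of each edge on $M(T(\Y))$.
\end{prop}

\begin{proof}
The crossings contribute $\sum\pm1\otimes E_{xy}$ to $D$, summed over the steps located at crossings.

For the $i^{th}$ input, apply (F3) to the right side of $B_i$. It shows that the entry of a basic move $\mu$ of $a_i$ from $x$ to $y$ vanishes unless the two states have the same flat tangle on the right of $B_i$, with the same labels on its circles. When they do, the entry is $\pm\langle(\partial_ix)\mu,\partial_iy\rangle$, with a sign that does not depend on $\mu$. Therefore
$$
D_i=d_0\otimes1+\sum\pm\,\partial_is\otimes E_{xy},
$$
summed over the steps located at that input. On every factor $Y_j$ other than the one where a step is located, the step acts by the identity. This is also the action of the idempotent or right edge $\partial_js$.

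Now $E_{xy}=\pm E_{v_xv_y}\otimes E_{\partial_0x,\partial_0y}$. Comparing with \eqref{eq:entries} gives \eqref{eq:DA} for the differential and for the left edges. Moving $\omega(s)$ past $v_x$ contributes a further sign which depends only on $s$. Finally, a right edge $r_{hk}$ takes $v_x\otimes h$ to $v_x\otimes k$. This is the only step from $x$ with $\partial_0s=r_{hk}$, and we give it the sign $+1$.
\end{proof}

\noindent In the even theory the signs are
\begin{equation}\label{eq:signs}
\epsilon(s)=\begin{cases}(-1)^{\sum_{c'>c}\rho(c')}&\text{at a crossing }c,\\ (-1)^{|\rho|}&\text{at an input},\\ 1&\text{at the output}.\end{cases}
\end{equation}

\begin{prop}\label{prop:DA}
The formulas \eqref{eq:DA} make $X(T)$ a type $DA$ structure.
\end{prop}

\begin{proof}
Work first over the path algebras. Extend $d$ by the Leibniz rule and the action of edges by left linearity. We must show that the following left linear operators vanish:
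$$
d^2,\qquad ed-(-1)^{|e|}de-d(e)\ \text{ for an edge }e,\qquad \text{the action of each element of }J_{n_0}.
$$
The matrix entries of these operators lie in $\bigotimes_iQ_{n_i}^{\leq2}$. By Proposition \ref{prop:rep} each entry acts as zero on every $M(\Y)$, because $M(T(\Y))$ is a differential $\A_{n_0}$-module. By Lemma \ref{lem:test} the entries vanish in $\B$. The Leibniz rule then shows that $d(J_{n_0})$ acts as zero as well.
\end{proof}

\noindent Reordering the crossings or reorienting their bands changes \eqref{eq:closed} only by signs on the $\xi^\rho$, and so gives an isomorphic structure. For a link diagram, \eqref{eq:DA} is \eqref{eq:cube}. For the radial annulus the states are the elements of $\CL_n$ and $T(Y)=Y$. By Lemma \ref{lem:test}, there is then no differential and $h\cdot e=e\otimes k$ for each edge $e:h\to k$. This is the identity bimodule, and part (3) of Theorem \ref{thm:main} follows.

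\section{Gluing tangles}

\begin{prop}\label{prop:glue}
If $T=T'\circ_iT''$, then $X(T)\cong X(T'')\boxtimes_iX(T')$, by a bijection of generators with signs.
\end{prop}

\begin{proof}
Given a state $x$ of $T$, erase the circles lying wholly to the right of the gluing cut to get a state $x''$ of $T''$. Erase those wholly to the left to get a state $x'$ of $T'$. This is a bijection onto the pairs with $\partial_0x''=\partial_ix'$, which generate the box product. It preserves the remaining idempotents, and by \eqref{eq:grading} the bidegrees add.

Fill the inputs of $T$ with short complexes $\Y$. We can insert them into $T$ at once, or first into $T''$ and then into $T'$. Property (F3) for the gluing cut identifies the two resulting complexes \eqref{eq:closed}, for every $b$. By the last clause of (F3), this identification is the identity on the factor $F(a\cup b)$ belonging to the output. On the other factors it reorders the tensor product and takes $v_{x''}\otimes v_{x'}$ to $\pm v_x$, independently of $b$. It therefore identifies the two modules $M$.

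Use these signs to identify $x''\otimes x'$ with $\pm x$. By Proposition \ref{prop:rep}, the two type $DA$ structures now induce the same differential and the same edge actions for every $\Y$. For both structures the matrix entries of these maps lie in $\bigotimes Q^{\leq1}$. By Lemma \ref{lem:test} they are equal, already in the path algebras.
\end{proof}

\section{Simplifying type $DA$ structures and Reidemeister Invariance}\label{sec:inv}

\noindent Gluing reduces invariance to a question about tangles in a disc, as suggested in \cite{typeA}.

\begin{lemma}\label{lem:simplify}
If a map of short complexes $Y\to Y'$ is a quasi-isomorphism for $d_0$, then $M(Y)\boxtimes_iX(T)\to M(Y')\boxtimes_iX(T)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $K$ be the cone. Let $\overline K$ be the chain complex obtained from $K$ by keeping only the terms of the differential with idempotent coefficients. Every step lowers $\iota(x)$. Filtering $\overline K$ by $\iota(x)$ leaves copies of the cones of the maps $Y_a\to Y'_a$. So $\overline K$ is acyclic. Being free and finitely generated, it has a contraction, which we may choose to respect idempotents and gradings.

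The differential algebra of strictly unital type $DA$ endomorphisms of $K$ maps onto the algebra of idempotent-preserving endomorphisms of $\overline K$. Each term of an element in the kernel has a path of positive length as an input or an output. The quivers have no oriented cycles, so the kernel is nilpotent. Lifting the contraction shows that $1+N$ is a boundary for some closed nilpotent $N$. Multiplying by the closed element $(1+N)^{-1}$ shows that $1$ is a boundary. Thus $K$ is contractible.
\end{proof}

\noindent Let $R$ be the kink in a first Reidemeister move, the two-crossing tangle in a second move, or the six-crossing braid $\beta\beta'^{-1}$, where $\beta$ and $\beta'$ are the two sides of a third move. Let $a_0$ be the matching isotopic to $R$. The replacements of $R$ by $a_0$ generate all Reidemeister moves. This form of the third move is taken from Baldwin \cite{Bald}. As $R$ has no inputs, it defines a short complex $Y$.

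\begin{lemma}\label{lem:local}
$H(Y_a,d_0)$ is $\Z$ in bidegree $(0,0)$ if $a=a_0$, and is zero otherwise.
\end{lemma}

\begin{proof}
For each $b$, the diagram $R\cup b$ is related to a flat diagram by Reidemeister moves. The numbers $n_\pm(R)$ do not depend on the orientation. Hence, over any field, the complex $\bigoplus_aY_a\otimes F(a\cup b)=C(R\cup b)$ has homology only in homological degree $0$.

Filter this complex by the value of $\iota$ on the cleaved link. The first page of the spectral sequence is $\bigoplus_hH(Y_a)\otimes h$, over $h=(a,b,\sigma)$. All later differentials raise the homological degree by one and strictly lower $\iota(h)$.

Let $p$ be the highest degree in which some $H(Y_a)$ is non-zero, and let $b$ be the mirror image of such an $a$. Then $a\cup b$ has $n$ circles. Let $h$ label them all $+$. A class in $H^p(Y_a)\otimes h$ is not hit, since $\iota(h)$ is maximal. It supports no differential, since $p$ is maximal. So it survives, and $p=0$. The same argument with all labels $-$ shows that the lowest degree is $0$.

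This holds over every field, so the integral homology is free and lies in degree $0$. Its graded rank is the graded Euler characteristic of $Y_a$, which is the coefficient of $a$ in the normalized Kauffman bracket of $R$. That bracket equals $a_0$.
\end{proof}

\begin{prop}\label{prop:inv}
The homotopy type of $X(T)$ is invariant under Reidemeister moves.
\end{prop}

\begin{proof}
The map $d_0$ preserves the quantum grading on $Y$, and every $d_\mu$ raises it. Thus the part $Y_{>0}$ of positive quantum degree is a short subcomplex. The part $Y_{=0}$ of degree zero is a subcomplex of the quotient, on which all $d_\mu$ vanish. Let $\Z_{a_0}$ be the short complex of $a_0$, and send its generator to a cycle generating the homology in Lemma \ref{lem:local}. We obtain maps of short complexes
$$
Y\longrightarrow Y/Y_{>0}\longleftarrow Y_{=0}\longleftarrow\Z_{a_0},
$$
each a quasi-isomorphism for $d_0$.

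If $T$ contains $R$, remove a disc around $R$ to get a tangle $T^\circ$ with one more input. By Proposition \ref{prop:glue}, the structures before and after the move are $M(Y)\boxtimes X(T^\circ)$ and $M(\Z_{a_0})\boxtimes X(T^\circ)$. Now apply Lemma \ref{lem:simplify}.
\end{proof}

\noindent This completes the proof of Theorem \ref{thm:other}.

\section{Lifting to $\BG_n$}\label{sec:lift}

\noindent For the rest of the paper, apart from the appendix, we use the even theory. Roberts imposes slightly fewer relations than we have. Call a path of length two {\em exceptional} if it is
\begin{enumerate}
\item[(E1)] a left bridge edge for $\gamma$ followed by one for $\gamma^\dagger$, or
\item[(E2)] a right bridge edge for $\gamma$ followed by one for a bridge which {\em crosses} $\gamma^\dagger$, meaning that it cannot be drawn disjointly from $\gamma^\dagger$.
\end{enumerate}
All other paths of length at most two are {\em ordinary}. Write $l_C$ for the left decoration edge on a circle $C$. Sorted by their endpoints $h,k$, the relations of \cite[section 2]{typeA} are as follows.
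\begin{enumerate}
\item[(R1)] All ordinary paths of right edges from $h$ to $k$ are equal.
\item[(R2)] All paths from $h$ to $k$ made of one left bridge edge and one right edge are equal.
\item[(R3)] $l_C$ commutes with right edges not involving $C$. If a right bridge merges $C_1,C_2$ into $C$, then $l_{C_1}r+l_{C_2}r=r\,l_C$. If it splits $C$ into $C_1,C_2$, then $l_Cr=r\,l_{C_1}+r\,l_{C_2}$. Here each $r$ is the edge for that bridge with the appropriate decorations.\footnote{One sign in the last relation is misprinted in the version of \cite{typeA} we use. The relation must be symmetric in $C_1$ and $C_2$.}
\item[(R4)] The paths from $h$ to $k$ made of two left edges, at least one a decoration edge, sum to zero.
\item[(R5)] Suppose $h,k$ have different left matchings and are joined by two left bridge edges. If we choose one such path through each possible intermediate matching, the chosen paths sum to zero.
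\end{enumerate}
In (R5) there is one intermediate matching when the second bridge crosses the co-core of the first. Otherwise there are two (the cases $B_d$ and $B_o$ of \cite{typeA}) or three (the case $B_s$). Any two of them arise by performing a pair of disjoint surgeries in the two orders. By (F2), the same number of paths from $h$ to $k$ therefore passes through each.

\begin{lemma}\label{lem:ordinary}
A combination of ordinary paths acts as zero on every $M(Y)$ if and only if it is a linear combination of the relations (R1)--(R5).
\end{lemma}

\begin{proof}
A right edge acts by the identity, a left bridge edge by $d_\gamma$, and $l_C$ by $\sum d_\alpha$, summed over the dots $\alpha$ on the left arcs of $C$. This gives (R1)--(R3). In the situations of (R4) and (R5), the $(h,k)$ entry of $D^2=0$ says that the sum of all the two-edge left paths acts as zero. This is (R4). In (R5), paths through the same matching act alike, so we may divide by their number.

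Conversely, let $z$ act as zero. We may assume that its paths share their endpoints and their number of left edges. If there is at most one left edge, (R1)--(R3) reduce $z$ to a multiple of one path, or to a combination of two paths which act by sums of $d_\alpha$ over disjoint sets of arcs. Testing on short complexes with one or two generators shows that the coefficients vanish.

Suppose there are two left edges. If both are bridge edges, use (R5) to leave just one path through each intermediate matching. A square of two disjoint basic moves, with one sign reversed, is a short complex. On it exactly two of the products $d_\mu d_\nu$ are non-zero, and they are opposite. Hence the two corresponding paths have the same coefficient in $z$. Such squares connect all the remaining paths. For two bridges this was noted above. For two dots it is clear, and for a bridge and a dot we place the dot on each of the relevant circles in turn. So all the coefficients agree, and $z$ is a multiple of (R4) or (R5).
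\end{proof}

\begin{prop}\label{prop:lift}
The formulas \eqref{eq:DA} and \eqref{eq:signs} define a type $DA$ structure over the algebras $\BG_{n_i}$.
\end{prop}

\begin{proof}
We must check $d^2=0$, the Leibniz rule for each edge, and (R1)--(R5) at the output. Let $z$ be a matrix entry of one of these identities. As in Proposition \ref{prop:DA}, $z$ acts as zero on every $M(\Y)$. It is enough to remove from $z$, using Roberts' relations, all terms having an exceptional factor. What remains still acts as zero. It then vanishes by Lemma \ref{lem:ordinary} and the tensor product argument of Lemma \ref{lem:test}.

A factor of type (E2) comes from two successive steps whose bands cannot be made disjoint. They must be located in the same filling matching and cross there. If this matching fills an input, then the factor for that input is zero by (R5). It cannot fill the output, since none of our identities involves the action of a path of type (E2).

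A factor $p$ of type (E1) at the $i^{th}$ input comes from two steps $\gamma,\gamma^\dagger$ located there, or from differentiating a coefficient $l_C$. In either case the term leads from a state $x$ to the state $x_C$ in which one circle has changed from $+$ to $-$. No matching changes, so such a term does not occur in (R5). It involves no step at the output, so it does not occur in any identity containing a right edge of $\Gamma_{n_0}$. The remaining identities are $d^2=0$, the Leibniz rule for left edges, and (R4). Their matrix entries are matrix entries of
$$
\Big(d+\sum_{l}l\Big)^2,
$$
where the sum is over the left edges of $\Gamma_{n_0}$.

In the $(x,x_C)$ entry of this operator, $p$ occurs exactly twice. It comes with sign $+$ from the unique pair of steps lifting it, and with sign $-$ from $d(l_C)$, by \eqref{eq:dl} and \eqref{eq:signs}. At every other input the two terms carry ordinary right paths with the same endpoints. These agree by (R1), so the terms cancel.
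\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:lift} gives the structure. Proposition \ref{prop:glue} and part (3) were identities in the path algebras, so they hold over $\BG_n$. The proofs in section \ref{sec:inv} then apply without change.

For (4), suppose first that $m=0$. The differential in \eqref{eq:DA} consists of the Khovanov terms which preserve the cleaved link, the left edges record the other Khovanov terms, and the right edges change the filling matching and its decorations. This is the definition in \cite[section 4]{typeA}. If $m=1$ and $n_0=0$, then \eqref{eq:DA} and \eqref{eq:signs} give, term by term, the map of \cite{typeD} recalled in \cite[section 7]{typeA}. Finally, by \eqref{eq:grading} a circle labeled $\pm$ which meets $N$ of the cuts has weight $q^{\pm(1-N/2)}$. These are the weights which define $Z_T$ in \cite{planar}.
\end{proof}

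\section{Gluing a tangle to itself}\label{sec:self}

\noindent For a tangle $T$ in a rectangle, from $2m$ points to $2n$ points, let $\X(T)=\BG_m\otimes_\I X(T)$. As a left module it has a finite filtration by projectives, so its tensor products are already derived. Hochschild homology is taken in the derived sense over $\Z$, and is graded by total homological degree. We use the following known results.

\begin{enumerate}
\item[(a)] After delooping, Bar-Natan's dotted cobordism category for a disc is the category of graded projective modules over the arc algebra, \cite{Bar2,Khta}. The arc algebra is generated over its idempotents by dots and bridges, subject to relations among words of length at most two, \cite{Mani}.
\item[(b)] Hochschild homology is a shadow, or bicategorical trace, on the derived bicategory of bimodules, \cite{PS}. A shadow on the bicategory of flat tangles and dotted cobordisms induces a functor on the dotted cobordism category of the annulus. This functor agrees with the shadow on closures of tangles and cobordisms. On $S^1\times p$, for a flat tangle $p$, it is the trace map of $p$. See \cite{BPW}.
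\item[(c)] Modulo dots on essential circles, the annular category is the graded additive closure of the Temperley--Lieb category with loop value $2$, through $p\mapsto S^1\times p$, \cite{BPW}. This defines $[\widehat T]$. Annular Khovanov homology, with its $\mathfrak{sl}_2$ action, comes from the standard functor taking $k$ points to $V_1^{\otimes k}$, \cite{GLW}.
\end{enumerate}

\begin{lemma}\label{lem:2functor}
The assignment $t\mapsto\X(t)$ extends to a functor of bicategories, from flat tangles with an even number of points at each end and dotted cobordisms, to the derived bicategory of bimodules.
\end{lemma}

\begin{proof}
Make the rectangle a second input and fill it with a short complex $Y$. This defines a bimodule $\X(Y)$. By Propositions \ref{prop:rep} and \ref{prop:glue}, tensoring with $\X(t)$ on either side corresponds, naturally in $Y$, to gluing $t$ to $Y$.

Call a morphism $f:t\to t'$ between sums of flat tangles {\em short} if, after delooping, its entries are combinations of identities, dots, and bridges. It defines a two-term short complex, and hence an extension of bimodules. Let $\X(f):\X(t)\to\X(t')$ be the connecting morphism, with the overall sign fixed by $\X(1)=1$. Connecting morphisms are natural for maps of short complexes. Applying this to integer matrices shows that $\X(f)$ is compatible with direct sums and additive in $f$.

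If $f$ and $g$ are short and $fg=0$, they form a three-term short complex. Its bimodule has a three-step filtration, whose two connecting morphisms compose to zero. Thus $\X(f)\X(g)=0$. Taking $f$ to be a row and $g$ a column, we see that $\X$ preserves every relation among words of length at most two. By (a) it extends to all cobordisms.

Tensoring with $\X(t)$ preserves these extensions and their connecting morphisms. The gluing isomorphisms are therefore natural for short morphisms, and so for all morphisms. For flat tangles they are bijections of states without signs, so they are associative and unital.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:self}]
Lemma \ref{lem:2functor} and (b) give a functor $G$ on the part of the annular category with an even number of essential circles, such that $G(\widehat t\,)=HH(\X(t))$.

Its value on $2k$ essential circles is $HH(\BG_k)$. Since $\Gamma_k$ has no oriented cycles, the rank one modules at its vertices form a full exceptional collection. By the additivity of Hochschild homology \cite{Kel}, $HH(\BG_k)$ is free on their Chern characters and lies in bidegree $(0,0)$. A dot has non-zero degree, so it acts as zero there. Hence $G$ factors through the quotient in (c).

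The map $G(S^1\times p)$ is induced by the functor $-\otimes\X(p)$. By naturality of the Chern character, it takes the class of $h$ to $\sum\partial_0x$, summed over the states of $p$ with $\partial_1x=h$. This is $Z_p$ at $q^{1/2}=1$. Thus $G=Z$ on the Temperley--Lieb category. In particular, $HH(\X(t))$ lies in homological degree $0$ for every flat $t$.

Now filter $\X(T)$ by $|\rho|$. The graded pieces are shifts of the $\X(T_\rho)$. By construction, the connecting morphisms are the images of the signed saddles in the cube of resolutions. So the first page of the spectral sequence for $HH(\X(T))$ is the complex $Z[\widehat T]$. It occupies a single row, which proves the first claim.

Over $\Q$, the Temperley--Lieb category is the full subcategory of $\mathfrak{sl}_2$-modules on the tensor powers of $V_1$. By semisimplicity there are numbers $\lambda_j$ and a natural isomorphism
$$
Z(2k)\otimes\Q\cong\bigoplus_j\Hom_{\mathfrak{sl}_2}(V_{2j},V_1^{\otimes2k})^{\oplus\lambda_j}.
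$$
Applying this to $[\widehat T]$ gives the second claim. Taking dimensions and using the Chebyshev identity $[V_{2j}]=\sum_k(-1)^{j-k}\binom{j+k}{2k}[V_1]^{2k}$ gives the formula for $\lambda_j$.

The common kernel of the caps on $V_1^{\otimes2j}$ is $V_{2j}$, so $\lambda_j$ is the rank of the common kernel of the caps on $Z(2j)$. For $j\geq1$, take the cleaved link made of $j$ concentric circles, and two decorations $h,h'$ which differ only on the innermost circle. A cap kills a cleaved link unless it is an arc of the right matching. Thus all caps but the middle one kill $h$ and $h'$. The middle one erases the innermost circle, and so kills $h-h'$. Hence $\lambda_j\geq1$.
\end{proof}

\noindent{\bf Example:} Let $T$ be a full twist on two oppositely oriented strands. Capping off either end allows us to untwist it. As an $\mathfrak{sl}_2$-module, $\mathrm{AKh}(\widehat T;\Q)$ is $V_2\oplus V_0^{\oplus3}$, so $HH(X(T))$ has rank $4$. For the identity bimodule the rank is $c_1=2$. Thus $X(T)$ is not equivalent to the identity.

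\medskip
\noindent{\bf Note:} Self-gluing cannot return the ordinary Khovanov homology of the closure for any choice of algebras whose quivers have no oriented cycles. The identity bimodule then has Hochschild homology only in bidegree $(0,0)$, and this is false for the Khovanov homology of an unlink.

\appendix
\section{Signs for the odd and virtual theories}

\noindent We prove Proposition \ref{prop:F} for these theories and identify the complexes \eqref{eq:cube}. The signs come from determinant lines. Such lines appear in Manturov's ordered tensor products \cite{Mant} and, for the odd theory, in the homology orientations used by Scaduto \cite{Sca}.

For a finite set $S$, let $\Lambda S$ be the exterior algebra on odd generators indexed by $S$, and let $\det S$ be its top degree part. Suppose $S$ is obtained from $S'$ by identifying $u$ with $v$. There is a quotient map $\pi:\Lambda S'\to\Lambda S$ and an odd map
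$$
\Delta_{uv}:\Lambda S\to\Lambda S',\qquad z\mapsto\tilde z\,(u-v),
$$
where $\tilde z$ is any lift of $z$. The latter restricts to an isomorphism $\theta_{uv}:\det S\to\det S'$.

Suppose we make two identifications, neither of which implies the other. Then $\pi$ for one commutes with $\pi$ and $\Delta$ for the other. The two maps $\Delta$ anticommute, and hence so do the maps $\theta^{\pm1}$.

\subsection{The odd theory}

Put
$$F(L)=\Lambda(\text{circles of }L)\otimes\det(\text{white regions of }L).$$
A decoration corresponds to the product of its $-$ circles. A dot acts by right multiplication by its circle. Orient $\gamma^\dagger$ by turning $\gamma$ counterclockwise. Depending on the color of the region containing $\gamma$, define $F(\gamma)$ by
$$
\begin{array}{c|cc}
&\text{merge}&\text{split}\\ \hline
\text{white}&\pi\otimes1&\Delta_{uv}\otimes\theta_{UV}\\
\text{black}&\pi\otimes\theta_{UV}^{-1}&\Delta_{uv}\otimes1
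\end{array}
$$
Here $u,v$ are the circles at the tail and head of $\gamma$ for a merge, and of $\gamma^\dagger$ for a split. The white regions adjacent to them are $U,V$. A white band gives an even map which does not depend on its orientation. A black band gives an odd map which changes sign with its orientation. Property (F1) is immediate.

For (F2), the cases involving a dot are clear. If each of two bands keeps its kind, merge or split, when the other is surgered, then the remark above applies to both tensor factors. Two configurations remain.
\begin{enumerate}
\item Both bands join the same two circles, and so have the same color. Orient both from the first circle to the second. Their co-cores then order the two final circles in opposite ways. For white bands the composites agree, because both $\Delta$ and $\theta$ change sign. For black bands the maps $\theta^{-1}$ agree and the maps $\Delta$ are opposite, so the composites are opposite.
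\item The feet of the bands alternate on one circle, so one band $\gamma$ is white and the other, $\eta$, is black. Both composites vanish, since $\Delta$ followed by $\pi$ is zero.
\end{enumerate}

For (F3), let $V(t)$ be given by the formula for $F$, using the circles of $t$ and the white regions of $t$ which miss the cut. The remaining circles and white regions of $t\cup s$ correspond to those of $\bar t\cup s$. This gives the isomorphisms and their compatibility for nested cuts. Moves in $s$, dots on arcs, and bands joining distinct arcs involve only the second factor. Dots on circles of $t$ involve only the first. Any other band in $t$ leaves $\bar t$ unchanged. Then one of $u,v$ is a circle of $t$, so $\pi$ or $\Delta$ has the form $f_0\otimes1+f_1\otimes F(\text{dot})$. If $\theta^{\pm1}$ occurs, one of $U,V$ misses the cut, and $\theta^{\pm1}$ inserts or deletes that region. None of this depends on $s$.

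To compare \eqref{eq:cube} with \cite{ORS}, move the exterior algebra to the left of the other factors and choose a generator of each remaining line. After reversing the order of exterior products, each edge map is a sign times the map of \cite{ORS}. These signs make all faces anticommute. The one further requirement in \cite{ORS} concerns configuration (2), which has two oriented forms, called $X$ and $Y$. The product of the four signs must be constant on each form, with opposite values on the two.

For us, one path around such a face acts on the determinant by $\theta$ for $\gamma$ followed by $\theta^{-1}$ for $\eta$. The other path acts by the identity. The remaining Koszul signs are the same for all such faces. The composite of $\theta$ and $\theta^{-1}$ is $1$ or $-1$ according to the side of $\gamma$ on which the tail of $\eta$ lies, and this is what distinguishes $X$ from $Y$. So \eqref{eq:cube} is the odd Khovanov complex.

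\subsection{The virtual theory}

Let $R(L)$ be the commutative ring with an even generator $x_u$ for each oriented circle $u$, subject to $x_u^2=0$ and $x_{-u}=-x_u$. Put
$$F(L)=R(L)\otimes\det(\text{circles of }L).$$
A dot at an oriented point acts by multiplication by the corresponding $x_u$.

Given a band, orient it as a surface. This orients its co-core. It also orients the circles involved, if the surgery is a merge or a split. With $u,v$ as before, a merge acts by the quotient map $x_u=x_v$ tensored with $\theta_{uv}^{-1}$. A split acts by $z\mapsto\tilde z(x_u+x_v)$ tensored with $\theta_{uv}$. A surgery taking one circle to one circle acts by zero. These maps are odd. They do not depend on the orientation of the band as a surface, and they change sign with the orientation of its core.

They are the maps of \cite{Mant}, where the orientations are read from a crossing and the ordered tensor product is written in the opposite order. (An overall sign on splits is absorbed by $x\mapsto-x$.) Thus \eqref{eq:cube} is Manturov's complex, and (F1) holds. He proves that all faces of his cube anticommute. Any two disjoint bands arise from a virtual diagram with two crossings, and dots commute with all the maps, so (F2) follows.

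For (F3), let $V(t)$ be $F$ of the circles of $t$ and argue as in the odd theory. The only new case is a twisted band with both feet on one arc or one circle of $t$. It takes one circle to one circle for every $s$, and so acts by zero.

\end{document}
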